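\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem*{theono}{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rmk}[theo]{Remark}

\newcommand{\pc}{\mathbf P}
\newcommand{\pa}{{\mathbf P_+}}
\newcommand{\cnr}{\mathcal C}
\newcommand{\rar}{\mathcal R}
\newcommand{\utw}{\mathcal U}
\newcommand{\nei}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{Step #1:}}

\title{Pants distance via train tracks: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Capua showed that the distance covered in the pants graph by a train track splitting sequence is, up to multiplicative and additive constants, the number of splits left once the Dehn twists hidden in the sequence have been grouped and their powers capped. We give a short proof of this theorem and of its version for subsurfaces, including the construction of all the operations in the statement. The twists are grouped by unzipping one cusp at a time. The estimate comes from cutting the sequence into windows of bounded pants diameter, and needs no induction on subsurfaces.
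\end{abstract}

\section*{Preface}

The pants graph of a surface $S$ is a coarse model for the Weil--Petersson metric and for volumes of convex cores \cite{brock}, so it is useful to be able to read its distances from combinatorial data. For the marking graph, train tracks provide such data: Masur, Mosher and Schleimer \cite[Theorem 6.1]{mms} proved that the marking distance covered by a splitting sequence is comparable to its number of splits. This fails in the pants graph, because a long sequence may do nothing but perform a high power of a Dehn twist. The main theorem of De Capua's thesis says that there is no other obstruction. Below, $V(\tau)$ is the set of vertex cycles of a track, $\pa(S)$ is a graph quasi-isometric to the pants graph, and $|\cdot|$ counts splits.

\begin{theono}[{\cite[Theorem 2.3.1]{dc}}]
There is $A=A(S)$ such that every splitting sequence $\bm\tau=(\tau_j)_{j=0}^N$ of semigeneric birecurrent train tracks whose vertex sets belong to $\pa(S)$ satisfies
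\[
\tfrac1A\,|\utw\rar\cnr\bm\tau|-A\;\le\; d_{\pa(S)}\bigl(V(\tau_0),V(\tau_N)\bigr)\;\le\; A\,|\utw\rar\cnr\bm\tau|+A .
\]
\end{theono}

The \emph{cornerization} $\cnr$ brings the tracks into the class treated in \cite{mms}. The \emph{rearrangement} $\rar$ makes the twisting about each curve consecutive. The \emph{untwisting} $\utw$ keeps only boundedly many twists from each run. These operations involve choices. Theorem \ref{thm:main} below proves the estimate for all choices, those of \cite{dc} included, and also contains the version for subsurfaces given in \cite[\S2.5.2]{dc}.

The proof in \cite{dc} builds $\rar$ by analysing the moves that can occur near a twist curve. It bounds the number of highly twisting curves using diagonal extensions, and compares the geometry of the untwisted sequence with that of the original. It then repeats the induction on subsurfaces behind \cite[Theorem 6.1]{mms}. We replace all this with two arguments.

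\begin{itemize}
\item A splitting sequence cuts a neighbourhood of its first track along boundedly many arcs. If we cut along one arc at a time, a large annular projection forces that arc to spiral, and each turn of the spiral is a Dehn twist. This gives $\rar$.
\item Subsurface projections do not backtrack, so the sequence breaks into windows of bounded pants diameter whose number is at most linear in the pants distance. Within a window, only the curves on a short path in the pants graph can twist much. Hence boundedly many splits of each window survive in $\utw$.
\end{itemize}

Besides elementary facts about curves and tracks, we use three published theorems: the Masur--Minsky distance formula, the Choi--Rafi bound on intersection numbers, and \cite[Theorem 5.5]{mms}. No result of \cite{dc} is used, nor is \cite[Theorem 6.1]{mms}.

Several ideas have precedents. Performing a whole spiral in one step is the acceleration found in \cite{zorich,aht,dw}. Lackenby and Yazdi \cite{ly} use it to bound pants distance from above, and De Capua \cite[\S3.2.3]{dc} sketches why the Dynnikov--Wiest sequences on punctured discs need no rearrangement. Cutting a sequence into pieces of bounded size occurs in the treatment of straight intervals in \cite[\S6]{mms}. Summing a no-backtracking inequality over subsurfaces is familiar from work on hierarchy paths \cite{mm2,bhs}. Our cornerization of a single track is the pinching of \cite[\S2.2.3]{dc}, with its case analysis removed.

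Section \ref{sec:background} fixes the background. In Section \ref{sec:tracks} we construct $\cnr$ (\S\ref{sub:zippers}), collect estimates valid for all splitting sequences (\S\ref{sub:behaviour}), construct $\rar$ (\S\ref{sub:spirals}), and prove the theorem (\S\ref{sub:conclusion}).

\section{Background}\label{sec:background}

\subsection{Surfaces and subsurface projections}

Let $S$ be a connected oriented surface of genus $g$ with $p$ punctures, where $3g-3+p\ge1$. A quantity is \emph{bounded} if it has an upper bound depending only on $S$ and on the parameters of the statement being proved. We write $x\le_A y$ for $x\le Ay+A$, and $x=_Ay$ if also $y\le_Ax$. We put $[x]_M=x$ if $x\ge M$, and $[x]_M=0$ otherwise.

Curves are simple, essential and non-peripheral. Subsurfaces called $X$ or $Y$ are connected, essential, and not pairs of pants. Both are taken up to isotopy, and an annulus is denoted by its core. We use the subsurface projections $\pi_Y$ of \cite[\S2]{mm2}. A set of curves $u$ \emph{cuts} $Y$ if $\pi_Yu\ne\emptyset$. If $u$ and $v$ both cut $Y$, then $d_Y(u,v)$ is the diameter of $\pi_Yu\cup\pi_Yv$. The subsurface $F(u)$ \emph{filled} by $u$ is the smallest essential, possibly disconnected, subsurface into which $u$ can be isotoped. Thus $u$ cuts $Y$ exactly when $Y$ cannot be isotoped off $F(u)$.

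We constantly use that $d_Y(\alpha,\beta)$ is bounded in terms of $i(\alpha,\beta)$. In particular:
\begin{equation}\label{eq:outside}
\text{if $u,v$ lie in a subsurface $F$ and both cut $Y\not\subseteq F$, then $d_Y(u,v)$ is bounded,}
\end{equation}
because $\partial F$ cuts $Y$. If $\alpha$ crosses $\gamma$, the Dehn twist $D_\gamma$ satisfies \cite[\S2.4]{mm2}
\begin{equation}\label{eq:twist}
d_\gamma(\alpha,D_\gamma^m\alpha)\ge|m|-2 .
\end{equation}
We also need a consequence of the Choi--Rafi formula \cite[Corollary D]{cr}, in its form for two curves \cite[Theorem 2.10]{watanabe}.

\begin{theo}\label{thm:cr}
If $d_Y(\alpha,\beta)\le B$ for every $Y\subseteq S$, annular or not, which is cut by both $\alpha$ and $\beta$, then $i(\alpha,\beta)$ is bounded in terms of $B$ and $S$.
\end{theo}

\subsection{Pants and quasi-pants graphs}

Let $X\subseteq S$ be non-annular, with pants graph $\pc(X)$. For a possibly disconnected subsurface $F$, write
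\[
\Sigma_F^M(u,v)=\sum_{Y\subseteq F\text{ non-annular}}[d_Y(u,v)]_M .
\]

\begin{theo}[{\cite[Theorem 6.12 and \S8]{mm2}}]\label{thm:mm}
For every sufficiently large $M$ there is $A=A(S,M)$ such that $d_{\pc(X)}(p,q)=_A\Sigma_X^M(p,q)$ for all pants decompositions $p,q$ of $X$.
\end{theo}

The vertices of the \emph{quasi-pants graph} $\pa(X)$ are the sets $v$ of curves in $X$ which cut every non-annular $Y\subseteq X$ and have $i(v,v)\le k$. Two vertices are adjacent if $i(u,v)\le\ell$. The parameters are fixed in terms of $S$. We take $k$ large enough to bound the self-intersection of $\pi_XV(\tau)$ for all tracks $\tau$. We take $\ell$ large enough that $\pc(X)$ is a subgraph and every vertex is adjacent to a pants decomposition; this is possible because there are finitely many vertices up to homeomorphism. If $V(\tau)$ cuts every non-annular $Y\subseteq X$, then $\pi_XV(\tau)$ is a vertex, and its projections agree with those of $V(\tau)$ up to bounded error.

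\begin{lemma}\label{lem:formula}
The inclusion $\pc(X)\to\pa(X)$ is a quasi-isometry, and Theorem \ref{thm:mm} holds for $\pa(X)$.
\end{lemma}

\begin{proof}
Choose a pants decomposition $p(v)$ adjacent to each vertex $v$, with $p(v)=v$ if $v\in\pc(X)$. Then $d_Y(u,v)$ and $d_Y(p(u),p(v))$ differ by at most a constant $c$. If $u,v$ are adjacent, all these numbers are bounded, so Theorem \ref{thm:mm} with a high threshold bounds $d_{\pc(X)}(p(u),p(v))$. Hence $p$ is a Lipschitz quasi-inverse of the inclusion. The formula transfers because $[x]_M\le2[y]_{M-c}$ whenever $|x-y|\le c\le M/2$.
\end{proof}

The same proof applies to any full subgraph containing $\pc(X)$, so small variations in the definition of the vertices are immaterial.

\section{Train tracks and pants distance}\label{sec:tracks}

\subsection{Train tracks: standard facts}

We follow \cite{ph} and \cite[\S2]{mms}. A train track $\tau$ has a neighbourhood $\nei=\nei(\tau)$ foliated by compact \emph{ties}. We call the components of its vertical boundary \emph{cusps}. Each complementary region has negative \emph{index}, the index being the Euler characteristic minus a quarter of the number of corners. A track is \emph{generic} if its switches are trivalent, and \emph{semigeneric} if each switch has a single branch end on one of its sides. It is \emph{cornered} if every component of $\partial\nei$ has a corner.

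A multicurve, in which we allow parallel components, is \emph{carried} if it can be drawn in $\nei$ transversely to the ties. It is \emph{dual} if it can be drawn so that it meets $\nei$ in ties and cuts no bigon off a complementary region. The track is \emph{recurrent} if carried curves traverse every branch, \emph{transversely recurrent} if dual curves meet every branch, and \emph{birecurrent} if both hold. The \emph{vertex set} $V(\tau)$ consists of the curves giving the extreme rays of the cone of transverse measures. We write $F(\tau)=F(V(\tau))$ and $d_Y(\sigma,\tau)=d_Y(V(\sigma),V(\tau))$.

In a \emph{splitting sequence} each track comes from the previous one by a slide or by a left, right or central split. For semigeneric tracks, comb and uncomb moves replace slides. Uncombing makes such a sequence generic without affecting vertex sets or birecurrence, and $\rar$ and $\utw$ are applied in \cite{dc} only after this conversion. So from now on all tracks are generic. We use the following facts.

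\begin{itemize}
\item[(T1)] There are finitely many tracks up to homeomorphism. A vertex cycle traverses each branch at most twice. Slides preserve $V(\tau)$. By finiteness, $V(\tau)$ has bounded intersection with the vertex set of any split of $\tau$, and with any carried curve traversing each branch at most twice.

\item[(T2)] The weights of a carried curve depend only on its isotopy class \cite[\S1.7]{ph}. A carried curve lies in $F(\tau)$, since a multiple of it is obtained by resolving the crossings of vertex cycles. Hence $F(\tau_j)$ decreases along a splitting sequence, and changes a bounded number of times.

\item[(T3)] Along a splitting sequence, recurrence passes backwards and transverse recurrence passes forwards. A transversely recurrent track has a dual multicurve meeting every branch \cite[\S1.3]{ph}.

\item[(T4)] Let $Q$ be a disc in a cover of $S$, with convex corners, whose sides lie in the interior of the lift of $\nei$ and are transverse to the ties. Call a corner \emph{sharp} if its two sides leave it on the same side of the tie. By additivity of the index, $1-\frac12\#\{\text{sharp corners}\}$ is the sum of the indices of the complementary regions inside $Q$. So $Q$ has at least two sharp corners, and if it has exactly two then it lies in the interior of the lift of $\nei$. In particular, a carried curve can be put in minimal position with a fixed carried multicurve while staying transverse to the ties.
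\end{itemize}

\subsection{Zippers and cornerization}\label{sub:zippers}

A \emph{zipper} is an embedded arc which starts at a cusp and runs in the interior of $\nei$, transversely to the ties. Cutting $\nei$ open along it advances the cusp, and the new ties are the pieces of the old ones (see \cite[\S2.4]{ph}). As the cusp advances, the track changes only when the tie through it contains another cusp. The change is a slide if the two cusps point the same way, and a left or right split if they point opposite ways. A central split occurs when two cusps meet head-on.

Conversely, every move can be realized by advancing a cusp. So the last track of a splitting sequence is obtained from the first by cutting along disjoint arcs. These are zippers, at most one for each cusp, together with one cusp-to-cusp arc for each central split. After a small perturbation, the cusps and the endpoints of the zippers lie on distinct ties. Then \emph{cutting along the zippers one at a time is again a splitting sequence of generic tracks}.

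\begin{defin}
A splitting sequence is \emph{good} if its tracks are cornered and birecurrent and it has no central splits. A \emph{cornerization} of a birecurrent track $\tau$ is a cornered birecurrent track from which $\tau$ is obtained by central splits and slides. A cornerization $\cnr\bm\tau$ of $\bm\tau=(\tau_j)_{j=0}^N$ is any good sequence from a cornerization of $\tau_0$ to a cornerization of $\tau_N$.
\end{defin}

\begin{lemma}\label{lem:corner}
Every splitting sequence of birecurrent tracks has a cornerization.
\end{lemma}

\begin{proof}
\step{1} cornerizing a track $\tau$.

Let $\lambda$ be a smooth component of $\partial\nei$, bounding the complementary region $T$. Take a dual multicurve meeting every branch, discard the components which miss the track, and replace each of the others with three parallel copies. Call the result $\Delta$. Let $g$ be an arc of $\Delta\cap T$ with an end on $\lambda$, chosen to be the middle arc of its triple.

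If the ends of $g$ lie on one tie, apply to $\Delta\cap T$ a homeomorphism of $T$, supported near $\lambda$, which takes each point of $\Delta\cap\lambda$ to the next. The new $\Delta$ is still dual, and the ends of $g$ now lie on different ties. Indeed, if both ends are on $\lambda$, they move in opposite directions along the branch.

Add to $\nei$ a thin rectangle around $g$, with ties parallel to $g$. This creates a large branch whose central split gives back $\tau$. The components of $T\setminus g$ are unions of components of $T\setminus\Delta$, so they have index at most $0$, with equality only for a rectangle. If $g$ does not separate $T$, the index is that of $T$. If it does, both ends of $g$ lie on $\lambda$, so each piece has a boundary circle with exactly two corners and is not a rectangle. We have therefore obtained a train track.

It is recurrent by (T3). The multicurve $\Delta$ is dual to it and meets every branch, except possibly those adjacent to the new one. These are met by the dual multicurves obtained by pushing $g$ off either side of the rectangle. So the new track is birecurrent, and it has fewer smooth boundary components. Repeating the construction gives a cornerization.

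\step{2} cornerizing the sequence.

Represent the passage from a cornerization of $\tau_0$ to $\tau_N$ by disjoint arcs, as above. Delete a short open segment from each cusp-to-cusp arc, and cut along the resulting zippers. No central split occurs, so the complementary regions keep their shape and all tracks are cornered. Central splits along the deleted segments turn the last track into $\tau_N$. All tracks are birecurrent by (T3).
\end{proof}

\subsection{Behaviour of splitting sequences}\label{sub:behaviour}

For a sequence $\bm\sigma=(\sigma_j)_{j=0}^n$ and an interval $J=[i,j]$, write $d_Y(J)=d_Y(\sigma_i,\sigma_j)$ and $d_Y(\bm\sigma)=d_Y(\sigma_0,\sigma_n)$, and likewise for $\Sigma_F^M$. Two intervals \emph{overlap} if they have a move in common.

\begin{theo}[{\cite[Theorem 5.5]{mms}}]\label{thm:mms}
There is $Q=Q(S)$ such that, if $\bm\sigma$ is good and $V(\sigma_n)$ cuts $Y$, then $(\pi_YV(\sigma_j))_j$ is a $Q$-unparametrized quasi-geodesic in the curve graph of $Y$. Here $Y$ may be an annulus.
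\end{theo}

Curve graphs are hyperbolic \cite{mm1}. So there is $R=R(S)$ with $d_Y([i,j])+d_Y([j,l])\le d_Y([i,l])+R$ for $i\le j\le l$; see \cite[Lemma 6.6]{mms}. Hence, for pairwise non-overlapping subintervals $J_1,\dots,J_q$ of an interval $I$,
\begin{equation}\label{eq:mono}
d_Y(J_1)+\dots+d_Y(J_q)\le d_Y(I)+2qR .
\end{equation}
We use Theorem \ref{thm:mms} only through \eqref{eq:mono}.

\begin{lemma}\label{lem:potential}
Let $\bm\sigma$ be a splitting sequence of recurrent tracks with $i(V(\sigma_0),V(\sigma_n))\le B$. Then $|\bm\sigma|$ is bounded in terms of $B$ and $S$.
\end{lemma}

\begin{proof}
The sum of the vertex cycles of $\sigma_n$ gives positive integer weights on $\sigma_n$, and hence on every $\sigma_j$. Put
\[
\Phi_j=\sum_{\text{switches of }\sigma_j}(\text{product of the weights of the two small branch ends}).
\]
A slide preserves $\Phi$, since $ab+(a+b)c=bc+a(b+c)$. Consider a split of a large branch with weights $a,b$ at one end and $c,d$ at the other, where $a$ and $c$ are on the same side and $e=a-c=d-b\ge0$. It lowers $\Phi$ by
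\[
ab+cd-(be+ce)=2bc\ge2 .
\]
So $|\bm\sigma|\le\Phi_0/2$. By (T1) we may regard $\sigma_0$ as fixed. The curves of $V(\sigma_n)$ lie in $F(\sigma_0)$, and only finitely many curves there meet $V(\sigma_0)$ at most $B$ times. By (T2), $\Phi_0$ has only finitely many possible values.
\end{proof}

The next lemma is needed only for the version of the theorem in a proper subsurface.

\begin{lemma}\label{lem:missed}
Let $\bm\sigma$ be a splitting sequence, and $\mu$ a multicurve carried by $\sigma_n$ which traverses every branch. If a non-annular $Y$ is cut by $V(\sigma_n)$ but not by $\mu$, then $d_Y(\bm\sigma)$ is bounded.
\end{lemma}

\begin{proof}
The subsurface $Y$ lies in a component of $S\setminus\mu$. Consider the tie segments of $\nei(\sigma_n)$ which join consecutive points of $\mu$. They are disjoint arcs in $S\setminus\mu$, and $\nei(\sigma_n)$ is a regular neighbourhood of their union with $\mu$. Since $Y$ cannot be isotoped off $\nei(\sigma_n)$, one of these arcs, $g$, cuts $Y$. Draw a vertex cycle of $\sigma_0$ or of $\sigma_n$ in its own tie neighbourhood, in minimal position with $\mu$. It meets $g$ at most twice. So its projection to $Y$, if nonempty, is at bounded distance from that of $g$.
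\end{proof}

\subsection{Spirals and the rearrangement}\label{sub:spirals}

\begin{defin}\label{def:arranged}
Let $\bm\sigma$ be a good sequence. An interval $[a,a+mk]$, with $m,k\ge1$, is a \emph{Dehn interval} about $\gamma$, with $m$ \emph{periods} and sign $\eps=\pm1$, if
\begin{itemize}
\item $\gamma$ crosses $V(\sigma_a)$ and is carried by $\sigma_a$, traversing each branch at most twice;
\item $\sigma_{j+k}=D_\gamma^\eps\sigma_j$ for $a\le j\le a+(m-1)k$.
\end{itemize}
The sequence \emph{evolves firmly} if $F(\sigma_j)$ is constant. In that case all its vertex sets cut the same subsurfaces.

A firmly evolving sequence is \emph{$K$-arranged} if it comes with pairwise non-overlapping Dehn intervals, about distinct curves, with the following property. For every curve $\gamma$ crossing the vertex sets, $d_\gamma(J)\le K$ for every interval $J$ which does not overlap the Dehn interval about $\gamma$. If $\gamma$ has no Dehn interval, this is required for all $J$.

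By (T2), the splits which change $F(\sigma_j)$ separate a good sequence into boundedly many firmly evolving \emph{pieces}. A \emph{rearrangement} $\rar\bm\sigma$ with parameter $K$ replaces each piece by a $K$-arranged sequence with the same first and last tracks.
\end{defin}

Every period contains a split, because $D_\gamma$ cannot preserve the finite set $V(\sigma_a)$.

\begin{rmk}\label{rmk:compare}
The pieces in \cite[\S2.4.4]{dc} are \emph{effectively arranged}. By definition, this gives non-overlapping Dehn intervals for the curves $\gamma$ inside the filled subsurface for which $d_\gamma(\bm\sigma)$ exceeds a fixed threshold. It also gives a fixed bound for $d_\gamma$ before and after the interval of $\gamma$. For the other curves, $d_\gamma(J)$ is always bounded, by \eqref{eq:mono} or \eqref{eq:outside}. So effectively arranged sequences are $K$-arranged for some $K=K(S)$.
\end{rmk}

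To construct rearrangements, we look for copies of
\[
B_m=\{(x\bmod1,\;x+y)\mid 0\le x\le m,\ 0\le y\le1\}\subset\mathbb R/\mathbb Z\times\mathbb R,\qquad m\ge2 .
\]
The segment given by a fixed $x$ is the \emph{rung} at $x$, and the helix where $y\in\{0,1\}$ is the \emph{wall}. A \emph{spiral band} about $\gamma$ with $m$ turns is an embedding of $B_m$ in the interior of $\nei$ which takes vertical segments into ties and whose core is isotopic to $\gamma$.

\begin{lemma}\label{lem:band}
Let $\alpha$ be a vertex cycle of a track $\sigma$, and let $\beta$ be a curve in the interior of $\nei(\sigma)$, transverse to the ties. Suppose both cross $\gamma$ and $d_\gamma(\alpha,\beta)\ge m+21$, where $m\ge2$. Then there is a spiral band about $\gamma$ with $m$ turns whose wall is an arc of $\beta$.
\end{lemma}

\begin{proof}
By (T4), draw $\alpha$ transversely to the ties and in minimal position with $\beta$. In the annular cover associated with $\gamma$, take lifts $a,b$ of $\alpha,\beta$ which join the two ends, and orient them towards the same end. They form no bigon, so topologically they are a vertical line and a helix. Their crossings $x_0,\dots,x_n$ occur in the same order on both, and $n\ge d_\gamma(\alpha,\beta)-4\ge m+17$.

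Parametrize $b$ so that $b(i)=x_i$. The compact regions cut out by $a\cup b$ are quadrilaterals $Q_1,\dots,Q_{n-1}$. Here $Q_i$ has corners $x_{i-1},x_i,x_{i+1},x_i$, lower side $b[i-1,i]$, upper side $b[i,i+1]$, and two sides on $a$.

\step{1} $Q_2,\dots,Q_{n-2}$ lie in the interior of the lift of $\nei$.

Put $p_i=1$ if $a$ and $b$ cross the tie at $x_i$ in the same direction, and $p_i=0$ otherwise. Then $Q_i$ has $p_{i-1}+p_{i+1}+2(1-p_i)$ sharp corners. By (T4), $p_{i-1}+p_{i+1}\ge2p_i$ for $1\le i\le n-1$, and this forces $p_1=\dots=p_{n-1}$. So each of $Q_2,\dots,Q_{n-2}$ has exactly two sharp corners, and (T4) applies.

\step{2} a spiral band in the cover.

Glue $Q_2,\dots,Q_{n-2}$ along their sides on $a$ to form a disc $P$, foliated by ties. By the Poincar\'e--Hopf formula, a tie entering $P$ through its lower side cannot leave through that side. So, followed upwards, a tie passes from $Q_i$ to $Q_{i+1}$ whenever it crosses $b$. It passes to $Q_{i\pm1}$ when it crosses $a$. This happens at most twice along the whole tie, because $\alpha$ is a vertex cycle.

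It follows that for $4\le s\le n-5$ the tie from $b(s)$ crosses $P$ to a point $b(f(s))$ on the upper side. The map $f$ is continuous and increasing, and $|f^k(s)-s-k|\le3$ whenever $f^k(s)$ is defined. So $s_k=f^k(7)$ is defined for $k\le n-14$. This sequence is monotone and $s_4>s_0$, so it is strictly increasing. The tie segments from $b(s)$ to $b(f(s))$, for $s_0\le s\le s_{m+2}$, are thus the rungs of a spiral band $B$ with $m+2$ turns. Its core can be drawn transversely to the ties, so by (T4) it is essential in the annular cover.

\step{3} after one turn is removed from each end, $B$ embeds in $S$.

Measure arcs transverse to the ties by their length after collapsing to the track. Consecutive turns of $B$ cross the same ties, so all turns have the same length $L$.

Suppose that distinct points $z,z'$ of the trimmed band have the same image in $S$. Slide them simultaneously along their rungs until one of them, say $z$, is on the wall. One turn of the wall, followed by a rung, is a loop at $z$ generating the fundamental group of the cover. Project this loop to $S$ and lift it at $z'$.

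The lifted path begins with an arc of length $L$ in a lift of $\beta$. This arc cannot cross $b$, so it makes exactly one turn in $B$, in one direction or the other, and ends on the tie through $z'$. That tie projects injectively to $S$, so the lifted path closes up at $z'$. Thus a loop representing $\gamma$ has closed lifts at two different points of a fibre. This is impossible, because the maximal cyclic subgroup $\langle\gamma\rangle$ is malnormal in $\pi_1(S)$.
\end{proof}

\begin{lemma}\label{lem:onezipper}
There is $E=E(S)$ with the following property. Let $\bm\sigma$ be a good, firmly evolving sequence obtained by cutting along a single zipper $\kappa$. Then each curve $\gamma$ with $d_\gamma(\bm\sigma)>E$ has a Dehn interval with at least $d_\gamma(\bm\sigma)-E$ periods, and these intervals are pairwise non-overlapping.
\end{lemma}

\begin{proof}
Choose vertex cycles $\alpha$ and $\beta$ of the first and last tracks which cross $\gamma$, and draw $\beta$ in $\nei(\sigma_0)\setminus\kappa$. Lemma \ref{lem:band} gives a spiral band $B$ with $m$ turns and wall in $\beta$, where $d_\gamma(\bm\sigma)-m$ is bounded.

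The zipper starts outside $B$ and misses the wall. So it can enter $B$ only through an end rung, and then crosses the rungs in order. The union of the rungs at $x$ and $x+1$ meets $\beta$ at least three times. It must therefore meet $\kappa$, since $\beta$ is a vertex cycle of the last track. Hence $\kappa$ visits $B$. Its first visit either runs through all of $B$ or is its only visit, and in both cases it makes at least $m-1$ turns.

Parametrize this visit by the number of turns $t\in[0,m-1]$, and let $\sigma(t)$ be the track at time $t$. For $t>1$, let $e_t\subset B$ be the tie segment from $\kappa(t)$ to $\kappa(t-1)$. Its interior misses the part of $\kappa$ cut so far, and $e_t\cup\kappa[t-1,t]$ is a curve isotopic to $\gamma$. In $\sigma(t)$, the channel between consecutive turns of the slit collapses into a single branch. Cutting for one more turn winds this branch once more around $\gamma$, and elsewhere only shortens ties. Therefore
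\[
\sigma(t+1)=D_\gamma^\eps\,\sigma(t),
\]
with $\eps$ independent of $t$.

To carry $\gamma$ by $\sigma(t)$, follow the side of the slit $\kappa[t-1,t]$ which faces away from the channel, and close up just past the cusp. This curve follows an embedded arc of the horizontal boundary. Each tie has two ends, so the curve traverses each branch at most twice. Starting from a generic $t\in(1,2)$, we obtain a Dehn interval with $m-3$ periods.

Finally, suppose that some time belongs to the intervals of two curves $\gamma\ne\gamma'$. Each of the two segments $e_t,e'_t$ is a half of the current tie through the moving cusp. They are different halves, because $e_t$ determines $\gamma$. So this whole tie lies in the interior of $\nei(\sigma_0)$ and contains no other cusp. No move takes place at such a time.
\end{proof}

\begin{prop}\label{prp:rearrange}
There is $K_*=K_*(S)$ such that every good sequence has a rearrangement with parameter $K_*$.
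\end{prop}

\begin{proof}
We may assume that $\bm\sigma$ evolves firmly. By (T2), so does every sequence with the same ends. Represent $\bm\sigma$ by zippers and cut along them one at a time. This gives a good sequence with boundedly many stages. Apply Lemma \ref{lem:onezipper} to each stage, and disregard the Dehn intervals with fewer than $m_0$ periods, where $m_0=m_0(S)$ is chosen below. Let $m_\gamma\ge0$ be the total number of periods in the remaining intervals about $\gamma$. The triangle inequality gives $E'=E'(S)$ with
\begin{equation}\label{eq:periods}
m_\gamma\ge d_\gamma(\bm\sigma)-E'
\end{equation}
for every $\gamma$ crossing the vertex sets.

We now merge the intervals about the same curve $\gamma$. Suppose that one of them, $I$, has sign $\eps$ and ends at the track $\rho$. Suppose that a later one, $I'$, starts at $\rho'$ and has $m'$ periods. Write $D=D_\gamma^\eps$.

The two intervals have the same sign. Otherwise, repeating their periods would give good sequences $\rho\to D^s\rho\to D^s\rho'\to\rho'$ for all $s>0$, contradicting \eqref{eq:twist} and \eqref{eq:mono}.

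Next, $\gamma$ has bounded intersection with $V(\rho)$ and $V(\rho')$. So $d_{\gamma'}(\rho,\rho')$ is bounded for every $\gamma'$ which crosses $\gamma$. By \eqref{eq:twist} and \eqref{eq:mono}, a Dehn interval about such a $\gamma'$ between $I$ and $I'$ has boundedly many periods. Choose $m_0$ above this bound. Then $D$ fixes the curves of all our intervals between $I$ and $I'$.

Now replace
\[
\rho\to\rho'\to D^{m'}\rho'\qquad\text{with}\qquad\rho\to D^{m'}\rho\to D^{m'}\rho' .
\]
The first new arrow prolongs $I$ by $m'$ periods, and the second is the image of $\rho\to\rho'$ under $D^{m'}$. This removes one interval and preserves all the numbers $m_\gamma$. Repeat until each curve has at most one interval.

If $J$ does not overlap the interval of $\gamma$, then \eqref{eq:twist} and \eqref{eq:mono} give $d_\gamma(J)+m_\gamma-2\le d_\gamma(\bm\sigma)+4R$. This also holds if $\gamma$ has no interval. By \eqref{eq:periods} we may take $K_*=E'+4R+2$.
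\end{proof}

\subsection{Untwisting. Proof of the main statement}\label{sub:conclusion}

\begin{defin}
Fix an integer $h\ge1$. The \emph{untwisting} $\utw\bm\sigma$ of an arranged sequence, or of a rearrangement, is obtained as follows. From each Dehn interval with $m>h$ periods, delete $m-h$ periods and apply $D_\gamma^{-\eps(m-h)}$ to all later tracks. The splits of $\bm\sigma$ which are not deleted are \emph{retained}, so $|\utw\bm\sigma|$ is the number of retained splits.
\end{defin}

In \cite[\S2.5.1]{dc}, $h$ is a particular constant depending on $S$. We need nothing about $\utw\bm\sigma$ except its number of splits. We begin with the easy inequality.

\begin{prop}\label{prp:easy}
Let $\bm\sigma=(\sigma_j)_{j=0}^n$ be a rearrangement, and suppose that $V(\sigma_n)$ cuts every non-annular $Y\subseteq X$. Then $d_{\pa(X)}(\pi_XV(\sigma_0),\pi_XV(\sigma_n))\le_A|\utw\bm\sigma|$ with $A=A(S)$.
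\end{prop}

\begin{proof}
Let $J$ be a single split or a Dehn interval about $\gamma$, and let $Y\subseteq X$ be non-annular. We claim that $d_Y(J)$ is bounded. For a split this follows from (T1). For a Dehn interval it follows from (T1) if $\gamma$ cuts $Y$, and otherwise $D_\gamma$ does not change projections to $Y$. By Lemma \ref{lem:formula} with a high threshold, $J$ covers a bounded distance in $\pa(X)$. Slides cover no distance, and every Dehn interval contains a retained split.
\end{proof}

\begin{prop}\label{prp:hard}
Let $\bm\sigma$ be $K$-arranged, with filled subsurface $F$, and let $M\ge1$. Then $|\utw\bm\sigma|\le_A\Sigma_F^M(\bm\sigma)$ with $A=A(S,K,h,M)$.
\end{prop}

\begin{proof}
Divide the sequence into consecutive intervals, called \emph{windows}, as follows. A window starting at $i$ ends at the first $j>i$ such that $d_Y([i,j])\ge M+2R$ for some non-annular $Y\subseteq F$. Assign the window to one such $Y$. If there is no such $j$, the window runs to the end of the sequence. One move changes each $d_Y$ by a bounded amount, so
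\begin{equation}\label{eq:window}
\text{$d_Y(W)$ is bounded for every window $W$ and every non-annular $Y\subseteq F$.}
\end{equation}

\step{1} there are at most $1+\Sigma_F^M(\bm\sigma)$ windows.

If $q\ge1$ windows are assigned to $Y$, then \eqref{eq:mono} gives $d_Y(\bm\sigma)\ge qM$. Hence $q\le[d_Y(\bm\sigma)]_M$. Only the last window can be unassigned.

\step{2} for each window $W=[i,j]$ there is a set $\Gamma$ of boundedly many curves such that $d_\gamma(W)$ is bounded for all $\gamma\notin\Gamma$ crossing the vertex sets.

Let $\nu$ consist of the curves of $\partial F$ and a pants decomposition of $S\setminus F$. Then $u=V(\sigma_i)\cup\nu$ and $v=V(\sigma_j)\cup\nu$ are vertices of $\pa(S)$. A non-annular $Y$ either lies in $F$, where \eqref{eq:window} applies, or is cut by $\nu$. In both cases $d_Y(u,v)$ is bounded. By Lemma \ref{lem:formula}, there is a path $u,p_0,\dots,p_L,v$ in $\pa(S)$ in which $L$ is bounded and the $p_l$ are pants decompositions.

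Put $\Gamma=p_0\cup\dots\cup p_L$. A curve $\gamma\notin\Gamma$ crosses every $p_l$. If it also crosses the vertex sets, then each edge of the path moves the projection to $\gamma$ by a bounded amount.

\step{3} each window contains boundedly many retained splits.

By (T1) there are finitely many pairs $(\sigma_a,\gamma)$ as in Definition \ref{def:arranged}, up to homeomorphism. So Lemma \ref{lem:potential} bounds the number of splits in a period. The Dehn intervals about the curves of $\Gamma$ retain at most $h\cdot\#\Gamma$ periods, hence boundedly many splits.

The other moves of $W$ form at most $\#\Gamma+1$ intervals. Let $J$ be one of them. We have $d_\gamma(J)\le K$ for $\gamma\in\Gamma$, since $\bm\sigma$ is $K$-arranged. For every other subsurface $Y$ cut by the vertex sets, $d_Y(J)\le d_Y(W)+2R$, and this is bounded by Step 2, \eqref{eq:window} or \eqref{eq:outside}. By Theorem \ref{thm:cr}, the vertex sets at the two ends of $J$ have bounded intersection. By Lemma \ref{lem:potential}, $J$ contains boundedly many splits.

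Steps 1 and 3 together prove the proposition.
\end{proof}

\begin{theo}\label{thm:main}
Let $\bm\tau=(\tau_j)_{j=0}^N$ be a splitting sequence of semigeneric birecurrent train tracks on $S$. Let $X\subseteq S$ be a non-annular subsurface containing $F(\tau_0)$, and suppose that $V(\tau_N)$ cuts every non-annular subsurface of $X$. Then $\bm\tau$ has a cornerization, and every cornerization has a rearrangement with parameter $K_*$. For any $K$ and $h$ there is $A=A(S,K,h)$ such that, for every cornerization and every rearrangement of it with parameter $K$,
\[
d_{\pa(X)}\bigl(\pi_XV(\tau_0),\pi_XV(\tau_N)\bigr)=_A|\utw\rar\cnr\bm\tau| .
\]
\end{theo}

\begin{proof}
Existence is Lemma \ref{lem:corner} and Proposition \ref{prp:rearrange}. Write $\rar\cnr\bm\tau=\bm\sigma=(\sigma_j)_{j=0}^n$. Every track involved carries $\tau_N$, so its vertex set cuts every subsurface that $V(\tau_N)$ cuts. A central split removes two switches, so boundedly many splits lead from $\sigma_0$ to $\tau_0$, and from $\sigma_n$ to $\tau_N$. Each of them covers a bounded distance in $\pa(X)$. Proposition \ref{prp:easy} therefore gives the inequality $\le_A$.

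For the converse, fix a large $M=M(S)$. Let $J$ be a piece of $\bm\sigma$, with filled subsurface $F$, and let $Y\subseteq F$ be non-annular with $d_Y(J)\ge M$. Then $V(\tau_N)$ cuts $Y$. For $X=S$ this is the hypothesis. In general, take a multicurve $\mu$ carried by $\tau_N$ and traversing all its branches. It also traverses all branches of each $\sigma_j$, so it cuts $Y$ by Lemma \ref{lem:missed}; and $\mu$ lies in $F(\tau_N)$.

Now \eqref{eq:mono} and (T1) give $d_Y(J)\le d_Y(\tau_0,\tau_N)+c$ for a constant $c=c(S)$. As $M$ is large, $d_Y(\tau_0,\tau_N)\ge d_Y(J)/2\ge M/2$, and so $Y\subseteq X$ by \eqref{eq:outside}. Therefore
\[
\Sigma_F^M(J)\le2\,\Sigma_X^{M/2}\bigl(V(\tau_0),V(\tau_N)\bigr).
\]
There are boundedly many pieces, separated by single splits. Apply Proposition \ref{prp:hard} to each piece, and Lemma \ref{lem:formula} to the right-hand side.
\end{proof}

By Remark \ref{rmk:compare}, the sequences considered in \cite{dc} are covered by values of $K$ and $h$ depending only on $S$. So the case $X=S$ is the theorem stated in the Preface. For general $X$, the set $\pi_XV(\tau_j)$ consists of the vertex cycles which are non-peripheral in $X$. Sums of carried curves lying in $X$ can be computed equally in $S$ or in the cover associated with $X$, so this is also the vertex set of the induced track $\tau_j|X$. That is the form in which the subsurface version is stated in \cite[\S2.5.2]{dc}.

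\begin{thebibliography}{MMS12}

\bibitem[AHT06]{aht} I. Agol, J. Hass and W. Thurston, \emph{The computational complexity of knot genus and spanning area}, Trans. Amer. Math. Soc. 358 (2006).

\bibitem[BHS19]{bhs} J. Behrstock, M. Hagen and A. Sisto, \emph{Hierarchically hyperbolic spaces II: combination theorems and the distance formula}, Pacific J. Math. 299 (2019).

\bibitem[Bro03]{brock} J. Brock, \emph{The Weil--Petersson metric and volumes of 3-dimensional hyperbolic convex cores}, J. Amer. Math. Soc. 16 (2003).

\bibitem[CR07]{cr} Y.-E. Choi and K. Rafi, \emph{Comparison between Teichm\"uller and Lipschitz metrics}, J. London Math. Soc. 76 (2007); arXiv:math/0510136.

\bibitem[DC16]{dc} A. De Capua, \emph{Hyperbolic volume estimates via train tracks}, DPhil thesis, University of Oxford, 2016; arXiv:1609.09672.

\bibitem[DW07]{dw} I. Dynnikov and B. Wiest, \emph{On the complexity of braids}, J. Eur. Math. Soc. 9 (2007).

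\bibitem[LY24]{ly} M. Lackenby and M. Yazdi, \emph{Bounds for the number of moves between pants decompositions, and between triangulations}, arXiv:2401.14233.

\bibitem[MM99]{mm1} H. Masur and Y. Minsky, \emph{Geometry of the complex of curves I: hyperbolicity}, Invent. Math. 138 (1999).

\bibitem[MM00]{mm2} H. Masur and Y. Minsky, \emph{Geometry of the complex of curves II: hierarchical structure}, Geom. Funct. Anal. 10 (2000).

\bibitem[MMS12]{mms} H. Masur, L. Mosher and S. Schleimer, \emph{On train-track splitting sequences}, Duke Math. J. 161 (2012); arXiv:1004.4564.

\bibitem[PH92]{ph} R. Penner and J. Harer, \emph{Combinatorics of train tracks}, Annals of Mathematics Studies 125, Princeton University Press, 1992.

\bibitem[Wat16]{watanabe} Y. Watanabe, \emph{Intersection numbers in the curve graph with a uniform constant}, Topology Appl. 204 (2016); arXiv:1502.06367.

\bibitem[Zor96]{zorich} A. Zorich, \emph{Finite Gauss measure on the space of interval exchange transformations. Lyapunov exponents}, Ann. Inst. Fourier 46 (1996).

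\end{thebibliography}
\end{document}
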